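\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Eh}{\widehat{E}_n}
\newcommand{\Ph}{\widehat{P}_n}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Optimal multiple-$\delta$ mean estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimators of the mean of a real random variable that are not told the confidence level. When the variance is known, a single estimator attains the minimax deviation exponent at all confidence levels and all sample sizes. When the standard deviation is known up to a factor $R$, the optimal high-confidence sub-Gaussian constant is $(R^2-1)/\sqrt{2R^2\ln R-R^2+1}$. For classes defined by tail conditions, the constant $\sqrt2+o(1)$ is attainable if and only if a Lindeberg condition holds. In particular it is attainable for kurtosis at most $\kappa$ in the range $\ln(1/\delta)=o(n/\kappa)$, which answers a question of Devroye, Lerasle, Lugosi and Oliveira.
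\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from an unknown distribution $P$ on $\R$, with mean $\mu_P$ and variance $\sigma_P^2$. If $P$ is Gaussian, the empirical mean lies within $\sigma_P\sqrt{2\ln(2/\delta)/n}$ of $\mu_P$ with probability at least $1-\delta$, and this holds for every $\delta$. For heavy-tailed $P$ the leading constant $\sqrt2$ can still be achieved, but the known estimators that do so must be given $\delta$ in advance.

Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} asked when a single estimator $\Eh$ can satisfy
\begin{equation}\label{eq:subg}
\PR\left(|\Eh-\mu_P|>L\,\sigma_P\sqrt{\frac{1+\ln(1/\delta)}{n}}\right)\le\delta\quad\text{for all }\delta\in[\delta_{\min},1)
\end{equation}
and all $P$ in a given class. They called it a \emph{multiple-$\delta$} estimator. No such estimator exists if one only knows that the variance is finite. They constructed multiple-$\delta$ estimators for classes such as
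\begin{align*}
\sP_2^{[\sigma_1^2,\sigma_2^2]}&=\{P:\ \sigma_1\le\sigma_P\le\sigma_2\},\\
\sP_{\alpha,\eta}&=\{P:\ 0<\sigma_P<\infty,\ P|X-\mu_P|^\alpha\le(\eta\sigma_P)^\alpha\}\qquad(\alpha>2).
\end{align*}
For the first class they obtained $L\approx24R$, where $R=\sigma_2/\sigma_1$, with $\ln(1/\delta_{\min})$ of order $n$. For kurtosis at most $\kappa$, that is $\alpha=4$ and $\eta^4=\kappa$, they obtained $L=\sqrt2+o(1)$ with $\ln(1/\delta_{\min})=o((n/\kappa)^{2/3})$. They left open whether this constant extends to the scale $n/\kappa$. More generally, they asked which classes and which ranges of $\delta$ allow it \cite[Remark 2 and Section 8]{DLLO}.

This paper gives optimal versions of these results. If $\sigma_P\le\sigma$ for a known $\sigma$, we construct one estimator such that
\begin{equation}\label{eq:intro}
\PR\left(|\Eh-\mu_P|>\sigma\sqrt{e^{2t/n}-1}\right)\le67\,t^2e^{-t}\quad\text{for all }t\ge1 .
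\end{equation}
There is no $\delta_{\min}$ here and no condition on $n$. Even an estimator tuned to $t$ cannot improve the exponent. We then find the exact price of knowing the standard deviation only up to a factor $R$. Finally, we characterize when \eqref{eq:subg} can hold with $L=\sqrt2+o(1)$, for a family of classes that includes every $\sP_{\alpha,\eta}$.

\subsubsection*{What is not proved}
An estimator tuned to $t$ can achieve \eqref{eq:intro} with $2$ in place of $67t^2$. We do not know whether a single estimator can. The extra factor adds $O(\ln\ln(1/\delta))$ to $\ln(1/\delta)$. Our constants for $\sP_2^{[\sigma_1^2,\sigma_2^2]}$ are therefore exact as $\delta\to0$, whereas in \eqref{eq:subg} itself, which includes moderate $\delta$, they are optimal up to an absolute factor. The results for $\sP_{\alpha,\eta}$ carry no such caveat.

\subsection{Related work}

Among $\delta$-dependent estimators, the constant $\sqrt2+o(1)$ is due to Catoni \cite{Cat} for known variance and to Lee and Valiant \cite{LV} for unknown variance. The closest works to \eqref{eq:intro} are those of Degenne and Mathieu \cite{DM} and of van Parys and Zwart \cite{PZ}. Both identify $\frac12\ln(1+r^2)$ as the minimax exponent for an error of size $r\sigma$. Van Parys and Zwart attain the bound $2(1+r^2)^{-n/2}$ with an $M$-estimator built for the given $r$. Degenne and Mathieu use a $\delta$-dependent relative entropy estimator that does not need the variance. They lose a factor of order $n^2$, and they conjecture that this dependence on $n$ can be removed from their concentration inequality. Theorem~\ref{thm:tail} below removes it, at the cost of the factor $67t^2$.

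For multiple-$\delta$ estimators under higher moments, Oliveira, Orenstein and Rico \cite{OOR} prove that the trimmed mean has the sharp constant when $\ln(1/\delta)\ll n^{(\alpha-2)/(3\alpha-4)}$. Minsker \cite{Min} obtains the sharp constant for a variant of the median of means, under moment and smoothness assumptions. Hammouda, Minsker and Ndaoud \cite{HMN} show that a truncated second moment at the scale $n/\ln(1/\delta)$ governs the length of confidence intervals, up to constant factors. The same scale appears in Theorem~\ref{thm:lind}. To our knowledge, no multiple-$\delta$ estimator with an optimal constant was known when only the variance is constrained.

\subsection{Main proof ideas}

As in \cite{DM}, we score a candidate mean $\theta$ by the relative entropy $K$ from the empirical measure to the distributions with mean $\theta$ and a given variance bound. This is a form of empirical likelihood \cite{Owen}. Two facts about $K$ drive the upper bounds.

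The first is deterministic. We surround each candidate by an interval whose radius depends on \emph{its own} score, and show that any two of these intervals meet. A point common to all of them is then good at every confidence level. The method of confidence intervals in \cite{DLLO} bounds the error by the full length of an interval, and the present construction avoids that loss.

The second is a tail bound for $nK$ at the true mean that does not depend on $n$. Its proof is the shrinking argument used for universal portfolios \cite{Cover,BK}, with a prior adapted to $P$. For a single constraint on a nonnegative variable, an exact bound of this kind is proved in \cite{MRSWW}. We need two constraints.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:methods} develops the common tools. Sections~\ref{sec:known}, \ref{sec:ratio} and \ref{sec:lind} each prove one of the main theorems, and Section~\ref{sec:open} lists open problems.

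\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $Pf=\int f\,dP$, and $\Ph$ for the empirical measure of the sample. Relative entropy is denoted by $D(Q\|P)$. The mass functions of finitely supported laws $P,P_j,Q$ are $p,p_j,q$. An estimator is a Borel map $\R^n\to\R$. For $\delta\in(0,1)$ we put
\[
t_\delta=\ln(1/\delta)+2\ln(1+\ln(1/\delta))+9 .
\]
Then $t_\delta\le9(1+\ln(1/\delta))$. Since $67\cdot81<e^9$, it follows that $67\,t_\delta^2e^{-t_\delta}\le\delta$.

\subsection{Multiple-$\delta$ estimation}

It is useful to separate the leading constant from the additive one.

\begin{definition}
An estimator $\Eh$ is \emph{$(L,A)$-sub-Gaussian} for $(\sP,n,\delta_{\min})$ if, for every $P\in\sP$ and every $\delta\in[\delta_{\min},1)$,
\[
\PR\left(|\Eh-\mu_P|>L\,\sigma_P\sqrt{\frac{A+\ln(1/\delta)}{n}}\right)\le\delta .
\]
Here $A\ge0$. When $A=1$ we say \emph{$L$-sub-Gaussian}.
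\end{definition}

The case $A=1$ is the multiple-$\delta$ notion of \cite{DLLO}.

\section{Main results}\label{sec:results}

\subsection{Known variance and all confidence levels}

\begin{theorem}\label{thm:known}
Let $n\ge1$ and $\sigma>0$.
\begin{enumerate}
\item There is an estimator $\Eh$, depending only on $n$ and $\sigma$, such that for every $P$ with $\sigma_P\le\sigma$ and every $t\ge1$,
\[
\PR\left(|\Eh-\mu_P|>\sigma\sqrt{e^{2t/n}-1}\right)\le67\,t^2e^{-t}.
\]
\item Let $m=2\lceil n/2\rceil$. For every $t>0$ and every estimator $\Eh$ there is a $P$ with $\sigma_P=\sigma$ such that
\[
\PR\left(|\Eh-\mu_P|\ge\sigma\sqrt{e^{2t/m}-1}\right)\ge\frac{e^{-t}}{10\sqrt{1+t}} .
\]
\end{enumerate}
\end{theorem}

Thus, for every $\delta\in(0,1)$, the error is at most $\sigma\sqrt{e^{2t_\delta/n}-1}$ with probability at least $1-\delta$. When $1\ll\ln(1/\delta)\ll n$, this is $(\sqrt2+o(1))\,\sigma\sqrt{\ln(1/\delta)/n}$. Part 2 is a finite-sample form of lower bounds in \cite{DM,PZ}, included for comparison. The proof is in Section~\ref{sec:known}, where we also show that part 1 holds with $\sigma_P$ in place of $\sigma$ for an estimator that knows $t$ but not the variance.

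\subsection{The price of not knowing the variance}

For $R\ge1$ define $L_*(R)>0$ by
\begin{equation}\label{eq:Lstar}
\frac1{L_*(R)^2}=\int_0^1\frac{(1-u)\,du}{1-u+uR^2}.
\end{equation}
This function is increasing, $L_*(1)=\sqrt2$, and for $R>1$,
\[
L_*(R)=\frac{R^2-1}{\sqrt{2R^2\ln R-R^2+1}} .
\]

\begin{theorem}\label{thm:ratio}
Let $0<\sigma_1\le\sigma_2$ and $R=\sigma_2/\sigma_1$.
\begin{enumerate}
\item For $1\le b\le n/8$ there is an estimator $\Eh$, depending only on $n$, $b$ and $\sigma_2$, such that for every $P$ with $0<\sigma_P\le\sigma_2$ and every $t\in[1,b]$,
\[
\PR\left(|\Eh-\mu_P|>\Big(1+\frac{3b}n\Big)L_*\Big(\frac{\sigma_2}{\sigma_P}\Big)\,\sigma_P\sqrt{\frac tn}\right)\le67\,t^2e^{-t}.
\]
\item If $L<L_*(R)$, $A\ge0$ and $\delta_{\min,n}\to0$, then for all large $n$ no estimator is $(L,A)$-sub-Gaussian for $(\sP_2^{[\sigma_1^2,\sigma_2^2]},n,\delta_{\min,n})$.
\end{enumerate}
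\end{theorem}

Take $t=t_\delta$ in part 1, with $b$ a small multiple of $n$. For every $L>L_*(R)$ this gives $A,c>0$ such that $(L,A)$-sub-Gaussian estimators exist for $(\sP_2^{[\sigma_1^2,\sigma_2^2]},n,e^{-cn})$ for all large $n$. So $L_*(R)$ is the exact threshold, and the estimator that attains it does not use $\sigma_1$.

With $b=n/8$ and $n>72$, the estimator is $\frac{33}8L_*(R)$-sub-Gaussian with $\delta_{\min}=e^{1-n/72}$. Since $L_*(R)\sim R/\sqrt{2\ln R}$ as $R\to\infty$, the linear dependence on $R$ in \cite[Theorem 3.2]{DLLO} is not optimal. The order suggested by the Poisson lower bound of that paper is the correct one. The proof is in Section~\ref{sec:ratio}.

\subsection{Higher moments and the sharp constant}

For $P$ with $0<\sigma_P<\infty$, let $Z=(X-\mu_P)/\sigma_P$ and
\[
\omega_P(u)=P(Z^2-u)_+\qquad(u\ge0).
\]
Call a class $\sP$ of such laws \emph{solid} if $P\in\sP$ and $\omega_Q\le\omega_P$ imply $Q\in\sP$. Each $\sP_{\alpha,\eta}$ is solid, because $P|Z|^\alpha=\frac\alpha2(\frac\alpha2-1)\int_0^\infty u^{\alpha/2-2}\omega_P(u)\,du$.

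\begin{theorem}\label{thm:lind}
Let $b_n\to\infty$ with $b_n/n\to0$, and let $\sP_n$ be classes of laws with positive finite variance. Consider the condition
\begin{equation}\label{eq:lind}
\sup_{P\in\sP_n}\omega_P(\eps\,n/b_n)\to0\quad\text{for every }\eps>0.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:lind} holds, then for every $L>\sqrt2$ and all large $n$ there is an $L$-sub-Gaussian estimator for $(\sP_n,n,e^{-b_n})$.
\item If the classes are solid and \eqref{eq:lind} fails, then there is an $L>\sqrt2$ with the following property. For each $A\ge0$ there are infinitely many $n$ for which no estimator is $(L,A)$-sub-Gaussian for $(\sP_n,n,e^{-b_n})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mom}
Fix $\alpha>2$, let $\eta_n\ge1$ and $k_n=\eta_n^{2\alpha/(\alpha-2)}$, and let $b_n$ be as above. Then $(\sqrt2+o(1))$-sub-Gaussian estimators exist for $(\sP_{\alpha,\eta_n},n,e^{-b_n})$ if and only if $b_n=o(n/k_n)$. For kurtosis at most $\kappa_n$, the condition is $b_n=o(n/\kappa_n)$.
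\end{corollary}

This replaces $o((n/\kappa)^{2/3})$ in \cite[Theorem 3.6]{DLLO} by the optimal range. It also reduces the constant in \cite[Theorem 3.5]{DLLO} to $\sqrt2+o(1)$ on the largest range where that is possible. Both statements are proved in Section~\ref{sec:lind}.

\section{General methods}\label{sec:methods}

\subsection{Empirical likelihood under a variance bound}

Given a sample $x_1,\dots,x_n$, a point $\theta\in\R$ and $s>0$, let
\[
K(\theta,s)=\inf\{D(\Ph\|P):\ P\text{ finitely supported},\ \mu_P=\theta,\ \sigma_P\le s\}.
\]
This is nonincreasing in $s$. For $w\in\R^2$ put $f_w(y)=1+w_1y+w_2(y^2-1)$, and let
\[
\sW=\{w:\ f_w\ge0\text{ on }\R\}=\{w:\ w_1^2+(2w_2-1)^2\le1\}.
\]
The set $\sW$ is compact and convex, has nonempty interior, and contains $0$. The next duality is of a standard type \cite{HT,DM}.

\begin{lemma}\label{lem:dual}
The infimum defining $K$ is attained, and
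\[
e^{nK(\theta,s)}=\max_{w\in\sW}\ \prod_{i=1}^nf_w\Big(\frac{x_i-\theta}s\Big).
\]
In particular, $K$ is finite and jointly continuous in the sample, $\theta$ and $s$.
\end{lemma}

\begin{proof}
We may take $\theta=0$ and $s=1$. If $P$ is feasible and $w\in\sW$, then $Pf_w\le1$, so Jensen's inequality gives $\Ph\ln f_w\le D(\Ph\|P)$.

Let $\hat w$ be a maximizer. The maximum is at least $1$, so $f_{\hat w}(x_i)>0$ for all $i$. Put $\nu=\frac1n\sum_i\delta_{x_i}/f_{\hat w}(x_i)$. Differentiating along the segment from $\hat w$ to $w$ shows that $\nu f_w\le1$ for all $w\in\sW$. Every function $(\cos\phi+y\sin\phi)^2$ is of the form $f_w$. Hence
\[
\begin{pmatrix}m_0&m_1\\m_1&m_2\end{pmatrix}:=\begin{pmatrix}1&0\\0&1\end{pmatrix}-\int\begin{pmatrix}1&y\\y&y^2\end{pmatrix}\nu(dy)
\]
is positive semidefinite. Let $P=\nu+m_0\delta_{m_1/m_0}$ if $m_0>0$, and $P=\nu$ otherwise. Then $P$ is a probability measure with mean $0$ and second moment at most $1$. Since $P\ge\nu$, we have $D(\Ph\|P)\le\Ph\ln f_{\hat w}$.
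\end{proof}

\subsection{A tail bound that does not depend on $n$}

\begin{theorem}\label{thm:tail}
If the sample is drawn from $P$, and $s>0$ satisfies $s\ge\sigma_P$, then for all $t\ge1$,
\[
\PR\big(nK(\mu_P,s)\ge t\big)\le67\,t^2e^{-t}.
\]
\end{theorem}

\begin{proof}
If $\sigma_P=0$, then $K(\mu_P,s)=0$ almost surely. Otherwise, by monotonicity, we may take $s=\sigma_P$. Let $Z_i=(X_i-\mu_P)/\sigma_P$, so that $\EX f_w(Z_1)=1$. Put
\[
\Lambda(w)=\prod_{i=1}^nf_w(Z_i),\qquad M=\max_{\sW}\Lambda=\Lambda(\hat w),\qquad h(w)=\Big(\EX\sqrt{f_w(Z_1)}\Big)^n\in(0,1].
\]
Fix $\eps\in(0,1/2]$. We claim that, for all $w\in\sW$,
\begin{equation}\label{eq:twomom}
\EX\,\Lambda(w)^{1-\eps}\le h(w)^{2\eps}\qquad\text{and}\qquad\EX\,\Lambda(w/2)^{-1}\le h(w)^{-2}.
\end{equation}
Write $f=f_w(Z_1)$ and $\beta=\EX\sqrt f$. The first bound is H\"older's inequality applied to $f^{1-\eps}=(\sqrt f)^{2\eps}f^{1-2\eps}$. For the second, $f_{w/2}(Z_1)=(1+f)/2$ and
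\[
\frac2{1+f}=1-\frac{f-1}2+\frac{(f-1)^2}{2(1+f)}\le1-\frac{f-1}2+(\sqrt f-1)^2 .
\]
The right-hand side has expectation $3-2\beta\le\beta^{-2}$. Independence now gives \eqref{eq:twomom}.

Let $I=\int_\sW h^{2\eps}\,dw$, and let $\pi$ be the probability measure $h^{2\eps}\,dw/I$ on $\sW$. By \eqref{eq:twomom}, the random variables
\[
U=\frac1I\int_\sW\Lambda(w)^{1-\eps}\,dw,\qquad V=\int_\sW\frac{h(w)^2}{\Lambda(w/2)}\,\pi(dw)
\]
have expectation at most $1$.

Put $\lambda=\eps/(1-\eps)\le1$. The map $w\mapsto(1-\lambda)\hat w+\lambda w/2$ sends $\sW$ into itself, with Jacobian $\lambda^2/4\ge\eps^2/4$. As $\Lambda$ is log-concave, the value of $\Lambda^{1-\eps}$ at the image of $w$ is at least $M^{1-2\eps}\Lambda(w/2)^\eps$. Therefore
\[
U\ge\frac{\eps^2}4M^{1-2\eps}\int_\sW\Big(\frac{h(w)^2}{\Lambda(w/2)}\Big)^{-\eps}\pi(dw)\ge\frac{\eps^2}4M^{1-2\eps}V^{-\eps},
\]
where the last step is Jensen's inequality. Let $\gamma=(1-2\eps)/(1+\eps)\ge1-3\eps$. By H\"older's inequality,
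\[
\EX M^\gamma\le\frac4{\eps^2}\,\EX\big[U^{1/(1+\eps)}V^{\eps/(1+\eps)}\big]\le\frac4{\eps^2}.
\]
Hence $\PR(M\ge e^t)\le4\eps^{-2}e^{-(1-3\eps)t}$. For $t\ge4/3$, the choice $\eps=2/(3t)$ gives $9e^2t^2e^{-t}\le67t^2e^{-t}$. For $1\le t<4/3$ the claimed bound exceeds $1$.
\end{proof}

\subsection{The method of compatible intervals}\label{sec:compat}

Let $T$ be a set of pairs $(\theta,s)$ and let $\rho:T\to[0,\infty)$. Both may depend on the sample. We say that $\rho$ is \emph{compatible} if
\[
|\theta_0-\theta_1|\le\rho(\theta_0,s_0)+\rho(\theta_1,s_1)\quad\text{for all }(\theta_0,s_0),(\theta_1,s_1)\in T.
\]
In that case, if $T$ is nonempty, $\sup_T(\theta-\rho)\le\inf_T(\theta+\rho)$ and both numbers are finite. Let $\Eh$ be their midpoint, and let $\Eh=0$ if $T$ is empty. Then
\begin{equation}\label{eq:compat}
|\Eh-\theta|\le\rho(\theta,s)\quad\text{for every }(\theta,s)\in T.
\end{equation}
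In our applications $\rho$ is continuous, and $T$ is either a line $\R\times\{s\}$ or is cut out of a strip or half-plane by a strict inequality on $K$. The extrema can then be taken over a countable dense set, so $\Eh$ is Borel.

\subsection{Divergences, means and variances}

For finitely supported laws $P_0,P_1$ and $u\in(0,1)$, let
\[
\chi_u(P_0,P_1)=\sum_x\frac{(p_0(x)-p_1(x))^2}{(1-u)p_0(x)+up_1(x)},
\]
where the sum runs over the union of the supports. The following bound, and its use inside integral formulas for divergences, come from \cite{NS}.

\begin{lemma}\label{lem:chi}
If $\Delta=|\mu_{P_1}-\mu_{P_0}|>0$, then
\[
\chi_u(P_0,P_1)\ge\frac{\Delta^2}{(1-u)\sigma_{P_0}^2+u\sigma_{P_1}^2+u(1-u)\Delta^2},
\]
with equality if both laws live on the same two points.
\end{lemma}

\begin{proof}
The denominator is the variance of the mixture $(1-u)P_0+uP_1$. If $\bar\mu$ is the mean of this mixture, then $\Delta=|\sum_x(p_1-p_0)(x)(x-\bar\mu)|$, and the Cauchy--Schwarz inequality gives the bound. On two points, any two functions centered under the mixture are proportional, which gives equality.
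\end{proof}

Suppose that the intersection $S$ of the two supports is nonempty. For $\alpha\in[0,1]$ let
\[
H_\alpha=H_\alpha(P_0,P_1)=\sum_{x\in S}p_0(x)^{1-\alpha}p_1(x)^\alpha,
\]
and let $Q_\alpha$ be the law on $S$ with mass function $p_0^{1-\alpha}p_1^\alpha/H_\alpha$. The next lemma is the classical description of error exponents in binary testing.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item Every law $Q$ on $S$ satisfies $(1-\alpha)D(Q\|P_0)+\alpha D(Q\|P_1)\ge-\ln H_\alpha$.
\item If $(1-\alpha)K_0+\alpha K_1\ge-\ln H_\alpha$ for all $\alpha\in(0,1)$, then some $\alpha\in[0,1]$ satisfies $D(Q_\alpha\|P_j)\le K_j$ for both $j=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side in part 1 equals $D(Q\|Q_\alpha)-\ln H_\alpha$. For part 2, the continuous functions $g_j(\alpha)=D(Q_\alpha\|P_j)-K_j$ therefore satisfy $(1-\alpha)g_0+\alpha g_1\le0$ on $[0,1]$. So the closed sets $\{g_0\le0\}\ni0$ and $\{g_1\le0\}\ni1$ cover $[0,1]$, and they must intersect.
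\end{proof}

\subsection{A lower bound from two confidence levels}

\begin{lemma}\label{lem:lower}
Let $P_0,P_1$ depend on $n$, with $\Delta=\mu_{P_1}-\mu_{P_0}>0$ and $\sigma_{P_1}/\sigma_{P_0}$ bounded. Suppose that, as $n\to\infty$ along some sequence,
\[
J:=nD(P_1\|P_0)\to\infty\qquad\text{and}\qquad\frac{\Delta^2}{\sigma_{P_0}^2D(P_1\|P_0)}\to\ell^2,\quad 0<\ell<\infty.
\]
If $L<\ell$ and $A\ge0$, then for all large $n$ in the sequence no estimator is $(L,A)$-sub-Gaussian for $(\{P_0,P_1\},n,e^{-2J})$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1/2)$ with $L^2<(1-\beta)^3\ell^2$, and suppose that such estimators exist for infinitely many $n$. Let $F=\{\Eh\ge\mu_{P_0}+(1-\beta)\Delta\}$. Since $\Delta\sim\ell\sigma_{P_0}\sqrt{J/n}$, the guarantee for $P_1$ at level $\beta$ gives $P_1^{\otimes n}(F)\ge1-\beta$ for large $n$. By data processing,
\[
J\ge P_1^{\otimes n}(F)\ln\frac1{P_0^{\otimes n}(F)}-\ln2 .
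\]
Hence $P_0^{\otimes n}(F)>\delta:=e^{-(J+1)/(1-\beta)}$, and $\delta\ge e^{-2J}$ for large $n$. The guarantee for $P_0$ at level $\delta$ then forces
\[
(1-\beta)\Delta\le L\sigma_{P_0}\sqrt{(A+\ln(1/\delta))/n}.
\]
In the limit this reads $(1-\beta)^3\ell^2\le L^2$, a contradiction.
\end{proof}

\section{Known variance}\label{sec:known}

In this section we prove Theorem~\ref{thm:known}. For $a>0$, let $B_+$ and $B_-$ be the laws on $\{-\cosh a,\cosh a\}$ given by
\[
B_\pm(\{\cosh a\})=\frac{e^{\pm a}}{2\cosh a}.
\]
They have means $\pm\sinh a$ and variance $1$. Write $r(k)=\sqrt{e^{2k}-1}$. The key inequality is the following, which we prove at the end of the section.

\begin{lemma}\label{lem:binary}
Every law $Q$ with support $\{-\cosh a,\cosh a\}$ satisfies
\[
r(D(Q\|B_-))+r(D(Q\|B_+))\ge2\sinh a .
\]
\end{lemma}

\paragraph{Part 1:} (The estimator.) We claim that $\rho(\theta,s)=s\,r(K(\theta,s))$ is compatible on $\R\times\{s\}$, for every sample and every $s>0$. By scaling, take $s=1$. Let $\theta_1-\theta_0=2\sinh a>0$ and $K_j=K(\theta_j,1)$, and let $P_j$ attain $K_j$. Both supports contain the sample.

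We first reduce to $B_\pm$; the extremality of two-point laws for $H_\alpha$ is due to Nishiyama \cite{Nis2}. For $\alpha\in(0,1)$ let $\beta_\alpha$ be the Beta$(1-\alpha,\alpha)$ distribution. For $p,q\ge0$, not both zero,
\[
p^{1-\alpha}q^\alpha=\int_0^1\frac{pq}{(1-u)p+uq}\,\beta_\alpha(du)
\]
and
\[
\frac{pq}{(1-u)p+uq}=up+(1-u)q-\frac{u(1-u)(p-q)^2}{(1-u)p+uq}.
\]
Summing over the points of the supports gives
\[
H_\alpha=1-\int_0^1u(1-u)\,\chi_u\,\beta_\alpha(du).
\]
Lemma~\ref{lem:chi} shows that $\chi_u(P_0,P_1)\ge\chi_u(B_-,B_+)$, so $H_\alpha(P_0,P_1)\le H_\alpha(B_-,B_+)$. By part 1 of Lemma~\ref{lem:path} with $Q=\Ph$,
\[
(1-\alpha)K_0+\alpha K_1\ge-\ln H_\alpha(P_0,P_1)\ge-\ln H_\alpha(B_-,B_+).
\]
Part 2 of that lemma, applied to $(B_-,B_+)$, provides a law $Q$ with support $\{\pm\cosh a\}$ such that $D(Q\|B_-)\le K_0$ and $D(Q\|B_+)\le K_1$. Lemma~\ref{lem:binary} now gives $r(K_0)+r(K_1)\ge\theta_1-\theta_0$, which is the claim.

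Section~\ref{sec:compat} thus yields an estimator $\Eh^{(s)}$, jointly Borel in the sample and $s$, such that
\begin{equation}\label{eq:det}
|\Eh^{(s)}-\theta|\le s\sqrt{e^{2K(\theta,s)}-1}\quad\text{for every sample and every }\theta\in\R.
\end{equation}
Take $s=\sigma$ and $\theta=\mu_P$, and apply Theorem~\ref{thm:tail}.

\paragraph{Part 2:} (The lower bound.) Take $\sigma=1$, and regard $\Eh$ as a function of $m\ge n$ observations. Choose $a$ with $\cosh a=e^{t/m}$, so that $\sinh a=r(t/m)$. The events $\{|\Eh\mp\sinh a|<\sinh a\}$ are disjoint. So the two error probabilities under $B_\pm$ add up to at least
\[
\sum_x\min\big(B_+^{\otimes m}(\{x\}),B_-^{\otimes m}(\{x\})\big)=e^{-t}\,\EX e^{-a|\Sigma|},
\]
where $\Sigma$ is a sum of $m$ independent fair signs. It remains to show that $\EX e^{-a|\Sigma|}\ge1/(5\sqrt{1+t})$.

If $a>1$, then $t\ge0.43m$, and it suffices to use $\PR(\Sigma=0)\ge1/\sqrt{2m}$. If $a\le1$, then $t\ge0.43a^2m$. Let $\xi$ be a standard Cauchy variable. Since $m$ is even and $\cos^mv\ge1/2$ for $|v|\le m^{-1/2}$,
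\[
\EX e^{-a|\Sigma|}=\EX\cos^m(a\xi)\ge\frac1\pi\arctan\frac1{a\sqrt m}\ge\frac1{\pi\sqrt{1+a^2m}}\ge\frac1{5\sqrt{1+t}} .\tag*{$\square$}
\]

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Write $Q(\{\pm\cosh a\})=(1\pm y)/2$ with $|y|<1$, and put
\[
E=(1+y)^{1+y}(1-y)^{1-y},\qquad G=E\cosh^2a .
\]
Then $e^{2D(Q\|B_\pm)}=Ge^{\mp2ay}$. With $r_\pm=r(D(Q\|B_\pm))$ we have
\[
(r_++r_-)^2=2G\cosh(2ay)-2+2r_+r_-\ge2(G+r_+r_--1).
\]
Since $2(\cosh2a-1)=4\sinh^2a$, it is enough to prove that
\begin{equation}\label{eq:goal}
r_+r_-\ge\cosh2a-G .
\end{equation}
If $y=0$, both sides equal $\sinh^2a$. If $E\ge1+\tanh^2a$, the right-hand side is at most $0$. In the remaining case $y\ne0$ and $1<E<1+\tanh^2a$, so $E=1+\tanh^2a_0$ for some $a_0\in(0,a)$.

Keep $y$ fixed and let $a$ vary. Expanding $(r_+r_-)^2=G^2-2G\cosh(2ay)+1$ gives, for every $a>0$,
\begin{equation}\label{eq:ident}
(r_+r_-)^2-(\cosh2a-G)^2=\sinh^2(2a)\left[E\Big(1-\frac{\sinh^2(ay)}{\sinh^2a}\Big)-1\right].
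\end{equation}
At $a_0$ we have $G=\cosh2a_0$. The left-hand side is then $(r_+r_-)^2\ge0$, so the bracket is nonnegative at $a_0$. The ratio $\sinh(a|y|)/\sinh a$ is nonincreasing in $a$, because $x\coth x$ is increasing. Hence the bracket is nonnegative for all $a\ge a_0$, and \eqref{eq:ident} gives \eqref{eq:goal}.
\end{proof}

\begin{remark}[Unknown variance, known $t$]
Fix $t\ge1$, and let $T=\{(\theta,s):nK(\theta,s)<t\}$ and $\rho=s\,r(t/n)$. Take two pairs in $T$, with minimizers $P_0,P_1$. Lemma~\ref{lem:path} gives $H:=H_{1/2}(P_0,P_1)\ge e^{-t/n}$. The vector $(x-\mu_{P_j})\sqrt{p_j(x)}$ has norm $\sigma_{P_j}$ and is orthogonal to $\sqrt{p_j}$. Its inner product with $\sqrt{p_{1-j}}$ is therefore at most $\sigma_{P_j}\sqrt{1-H^2}$ in absolute value. Subtracting the two inner products gives the inequality of \cite{Nis1},
\[
|\mu_{P_0}-\mu_{P_1}|\,H\le(\sigma_{P_0}+\sigma_{P_1})\sqrt{1-H^2}.
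\]
So $\rho$ is compatible. By Theorem~\ref{thm:tail}, for every $P$ with finite variance, the resulting estimator has error at most $\sigma_P\sqrt{e^{2t/n}-1}$ with probability at least $1-67t^2e^{-t}$. This is the bound of \cite{DM} with $t_\delta$ in place of $\ln(2e(n+1)^2/\delta)$.
\end{remark}

\section{Variance known up to a factor}\label{sec:ratio}

We now prove Theorem~\ref{thm:ratio}.

\paragraph{Part 1:} (The estimator.) By scaling, take $\sigma_2=1$. Put $k=b/n\le1/8$ and $\Gamma(s)=s^2L_*(1/s)^2$. By \eqref{eq:Lstar},
\[
\frac1{\Gamma(s)}=\int_0^1\frac{(1-u)\,du}{(1-u)s^2+u},
\]
so $\Gamma(s)\le2$ for $s\in(0,1]$. Let
\[
T=\{(\theta,s):\ 0<s\le1,\ K(\theta,s)<k\},\qquad\rho(\theta,s)=(1+3k)\sqrt{\Gamma(s)K(\theta,s)}.
\]
It suffices to show that $\rho$ is compatible. Indeed, if $nK(\mu_P,\sigma_P)<t\le b$, then $(\mu_P,\sigma_P)\in T$, and the result follows from \eqref{eq:compat} and Theorem~\ref{thm:tail}.

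Take $(\theta_j,s_j)\in T$ for $j=0,1$, and let $P_j$ attain $K_j=K(\theta_j,s_j)$. By both parts of Lemma~\ref{lem:path}, some $Q=Q_\alpha$ satisfies $D(Q\|P_j)\le K_j$ for $j=0,1$, and $H_\alpha\ge e^{-k}$. The arithmetic--geometric mean inequality gives
\begin{align*}
\sigma_Q^2&=\frac1{2H_\alpha^2}\sum_{x,x'\in S}(x-x')^2\big(p_0(x)p_0(x')\big)^{1-\alpha}\big(p_1(x)p_1(x')\big)^\alpha\\
&\le\frac{(1-\alpha)\sigma_{P_0}^2+\alpha\sigma_{P_1}^2}{H_\alpha^2}\le e^{2k}.
\end{align*}
Let $\Delta_j=|\mu_Q-\theta_j|$. Taylor's formula for $x\ln x$ gives $D(Q\|P_j)=\int_0^1(1-u)\chi_u(P_j,Q)\,du$. By Lemma~\ref{lem:chi},
\[
K_j\ge\int_0^1\frac{\Delta_j^2\,(1-u)\,du}{(1-u)s_j^2+u(e^{2k}+\Delta_j^2)}\ge\frac{\Delta_j^2}{(e^{2k}+\Delta_j^2)\,\Gamma(s_j)} .
\]
Since $\Gamma(s_j)K_j\le2k$, this rearranges to
\[
\Delta_j\le\frac{e^k}{\sqrt{1-2k}}\sqrt{\Gamma(s_j)K_j}.
\]
The function $e^k/\sqrt{1-2k}$ is convex, equals $1$ at $k=0$, and is less than $11/8$ at $k=1/8$. It is therefore at most $1+3k$. Thus $|\theta_0-\theta_1|\le\Delta_0+\Delta_1\le\rho(\theta_0,s_0)+\rho(\theta_1,s_1)$.

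\paragraph{Part 2:} (The lower bound.) We use Lemma~\ref{lem:lower}. Suppose first that $R>1$. Let $p=p_n\to0$, and define $c>0$ by $c^2p(1-p)=\sigma_1^2$. Let $P_0$ and $P_1$ be the laws on $\{0,c\}$ that give mass $p$ and $R^2p$ to $c$. For small $p$ both belong to $\sP_2^{[\sigma_1^2,\sigma_2^2]}$, and
\[
\Delta=(R^2-1)cp,\qquad\sigma_{P_0}^2\sim c^2p,\qquad D(P_1\|P_0)\sim p\,(2R^2\ln R-R^2+1).
\]
So $\ell=L_*(R)$. Let $np\to\infty$ slowly enough that $e^{-2J}\ge\delta_{\min,n}$, and the lemma applies. If $R=1$, use two Gaussian laws with variance $\sigma_1^2$, for which $\ell=\sqrt2$, and again let $J\to\infty$ slowly. \hfill$\square$

\section{The Lindeberg condition and the sharp constant}\label{sec:lind}

\subsection{The estimator}

We prove part 1 of Theorem~\ref{thm:lind} in three steps. Fix $L>L'>\sqrt2$, and write $\mu=\mu_P$ and $\sigma=\sigma_P$. All $o(1)$ terms, and all thresholds for $n$, are uniform over $P\in\sP_n$.

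\paragraph{Step 1.} (An upper estimate of the variance.) Form $N=\lceil b_n\rceil$ disjoint blocks of size $m=\lfloor n/N\rfloor\sim n/b_n$. Let $V_j$ be the variance of the empirical measure of block $j$. Split $Z^2$ into $\min(Z^2,u)$, whose variance is at most $u$, and $(Z^2-u)_+$. This gives
\[
\EX\,|V_j/\sigma^2-1|\le\sqrt{u/m}+2\omega_P(u)+1/m .
\]
Take $u=\eps n/b_n$ with $\eps$ arbitrarily small. By \eqref{eq:lind}, the left-hand side is at most $\eps_n^2$ for some positive sequence $\eps_n\to0$ that depends only on the classes and on $(b_n)$.

Each block thus satisfies $|V_j/\sigma^2-1|\le\eps_n$ with probability at least $1-\eps_n$. A median $V$ of the $V_j$ fails this inequality with probability at most $2^N\eps_n^{N/2}$, which is at most $e^{-2b_n}$ for large $n$. Put $\hat s=\sqrt{V/(1-\eps_n)}$, or $\hat s=1$ if $V=0$. Outside an event of probability $e^{-2b_n}$,
\begin{equation}\label{eq:shat}
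\sigma\le\hat s\le(1+o(1))\,\sigma .
\end{equation}

\paragraph{Step 2.} (High confidence levels.) Let $\widetilde E=\Eh^{(\hat s)}$. Inequality \eqref{eq:det} holds for every sample and every $s$, so it does not matter that $\hat s$ is computed from the same data. When \eqref{eq:shat} holds, monotonicity of $K$ gives
\[
|\widetilde E-\mu|\le\hat s\sqrt{e^{2K(\mu,\sigma)}-1}.
\]
Fix $\gamma>1$ with $2\gamma<L'^2$, and choose $t_0\ge1$ such that $67\gamma^2t^2e^{-\gamma t}\le e^{-t}/2$ for all $t\ge t_0$. Let $\sG_t$ be the event that \eqref{eq:shat} holds and $nK(\mu,\sigma)<\gamma t$. By Theorem~\ref{thm:tail}, and because $b_n/n\to0$, for large $n$ and all $t\in[t_0,b_n]$,
\begin{equation}\label{eq:high}
\PR(\sG_t)\ge1-e^{-t},\qquad\text{and on }\sG_t,\quad|\widetilde E-\mu|\le L'\sigma\sqrt{t/n}.
\end{equation}

\paragraph{Step 3.} (Moderate confidence levels.) Put $\tau=L'\sqrt{t_0+1}$. Let $\Eh$ be the point of the interval
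\[
\mathcal I=\big[\widetilde E-\tau\hat s/\sqrt n,\ \widetilde E+\tau\hat s/\sqrt n\big]
\]
that is closest to the empirical mean $\overline X$. Choose $t_1\ge t_0$ with $(L-L')\sqrt{t_1}\ge2\tau$. Let $t=\ln(1/\delta)\in(0,b_n]$.

If $t\ge t_1$, then on $\sG_t$, for large $n$,
\[
|\Eh-\mu|\le\sigma(L'\sqrt t+2\tau)/\sqrt n\le L\sigma\sqrt{t/n}.
\]

If $t<t_1$, we use $|\Eh-\mu|\le\max(|\overline X-\mu|,\operatorname{dist}(\mu,\mathcal I))$. On $\sG_{t+t_0+1}$, which fails with probability at most $e^{-t-1}$,
\[
\operatorname{dist}(\mu,\mathcal I)\le\sigma\big(L'\sqrt{t+t_0+1}-\tau\big)/\sqrt n\le L'\sigma\sqrt{t/n}.
\]
Condition \eqref{eq:lind} implies Lindeberg's condition for samples of size $n$ along any sequence $P_n\in\sP_n$. The central limit theorem is therefore uniform over $\sP_n$, and
\[
\PR\Big(|\overline X-\mu|>\sigma\sqrt{2(1+t)/n}\Big)\le e^{-t-1}+o(1)
\]
uniformly in $t$. The total failure probability is at most $2e^{-t-1}+o(1)$. For large $n$ this is at most $e^{-t}$ for all $t<t_1$. So \eqref{eq:subg} holds in both cases. \hfill$\square$

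\subsection{Necessity}

We prove part 2 of Theorem~\ref{thm:lind}. If \eqref{eq:lind} fails, there are $\eps>0$ and $c\in(0,1)$ such that, along a subsequence, some $P\in\sP_n$ has $\omega_P(u_n)\ge c$, where $u_n=\eps n/b_n\to\infty$.

We first observe that $\sP_n$ contains every law $Q$ for which
\begin{equation}\label{eq:box}
1-c\le Z^2\le u_n\quad\text{almost surely.}
\end{equation}
Indeed, for $u\le1-c$ we have $\omega_Q(u)=1-u\le\omega_P(u)$. For $1-c\le u\le u_n$ we have $\omega_Q(u)\le c\le\omega_P(u)$. For $u\ge u_n$ we have $\omega_Q(u)=0$. The observation follows because $\sP_n$ is solid.

Put $v=c/2$, $y=\sqrt{u_n/2}$ and $p=v/y^2$, and fix $d\in(0,1]$ with $d^2\le\eps/4$. Let $S_\xi$ be the law on $\{-1,1\}$ with mean $\xi$, and define
\[
P_0=(1-p)S_0+p\,\delta_y,\qquad P_1=(1-(1+d)p)\,S_{d/y}+(1+d)p\,\delta_y .
\]
Both means tend to $0$. The variances tend to $1+v$ and $1+(1+d)v$, which lie in $(1,1+c]$. Since $1/(1+c)>1-c$, both laws satisfy \eqref{eq:box} for large $n$.

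Let $\psi=(1+d)\ln(1+d)-d$, so that $0<\psi<d^2/2$. Then
\[
\Delta\sim\frac{d(1+v)}y,\qquad D(P_1\|P_0)\sim\frac{d^2/2+v\psi}{y^2}.
\]
As $n/y^2=2b_n/\eps$, we get $J\to\infty$ and $J\le(3/8+o(1))b_n$. So $e^{-2J}\ge e^{-b_n}$ for large $n$. Finally,
\[
\ell^2=\frac{d^2(1+v)}{d^2/2+v\psi}>2 .
\]
Lemma~\ref{lem:lower} applies with any $L\in(\sqrt2,\ell)$. \hfill$\square$

\subsection{Moment classes}

To prove Corollary~\ref{cor:mom}, we check that \eqref{eq:lind} holds exactly when $k_nb_n/n\to0$. For $P\in\sP_{\alpha,\eta_n}$,
\[
\omega_P(u)\le\eta_n^\alpha u^{1-\alpha/2}=(k_n/u)^{\alpha/2-1},
\]
which gives one direction.

Conversely, suppose that $k_n\ge c\,n/b_n$ along a subsequence, for some $c>0$. Let $P$ be the Bernoulli law with parameter $p\le1/2$ defined by $p(1-p)=1/k_n$. Then $P|Z|^\alpha\le(p(1-p))^{1-\alpha/2}=\eta_n^\alpha$, so $P\in\sP_{\alpha,\eta_n}$. With probability $p$ we have $Z^2=(1-p)/p\ge k_n/4$. Hence $\omega_P(k_n/8)\ge(1-p)/2\ge1/4$, and \eqref{eq:lind} fails for $\eps=c/8$. \hfill$\square$

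\section{Open problems}\label{sec:open}

\noindent{\bf The factor in front of the exponential.} Does Theorem~\ref{thm:tail} hold with $2e^{-t}$ in place of $67t^2e^{-t}$? The constant $2$ cannot be lowered, as fair signs with $t=n\ln2$ show. By \eqref{eq:det}, a positive answer would give one estimator with $\PR(|\Eh-\mu_P|>r\sigma)\le2(1+r^2)^{-n/2}$ for all $r$, matching \cite{PZ} exactly. It would also make $L_*(R)$ the optimal constant for $A=1$.

\medskip
\noindent{\bf Beyond the sharp range.} When $\ln(1/\delta_{\min})=c\,n/\kappa$ and $1\ll\kappa\ll n$, the best constant for kurtosis at most $\kappa$ is bounded, by \cite[Remark 2]{DLLO} for small $c$. By Corollary~\ref{cor:mom} it is not $\sqrt2+o(1)$. How does it depend on $c$?

\medskip
\noindent{\bf Higher dimensions.} The method of Section~\ref{sec:compat} uses the fact that pairwise intersecting intervals have a common point. This fails for balls in $\R^d$. Is adaptation to $\delta$ still free there, to leading order, when the covariance is known?

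\end{document}
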